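\documentclass[leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
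\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Gravity fingers and dynamic capillarity]
{The dynamic capillarity equation with gravity:\\
instability of wetting fronts and existence of fingers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infiltration into a homogeneous porous medium, governed by
\begin{equation*}\tag{P}
\pa_t u+\pa_z k(u)=\Div\bigl(k(u)\nabla p\bigr),
\qquad \tau\pa_t u=p-P(u),
\end{equation*}
where $u$ is the saturation, $p$ is the pressure, and the permeability
$k$ may degenerate at $u=0$. We prove that (P) produces gravity fingers.
For the standard power-law soils and every $\tau>0$, planar fronts
entering sufficiently dry soil are nonlinearly unstable in wide columns.
Under the same conditions, every sufficiently wide channel carries
non-planar travelling waves, their number grows at least linearly with
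the width, and narrow channels carry none. For the hysteretic law
$\tau\pa_t u=(p-P(u))^+$, we show that every front with a saturation
overshoot gives rise to travelling waves that leave permanent wet
streaks in an initially uniform medium. In particular, the vanishing
capillarity limit of the hysteretic model creates oscillations. No
spectral hypothesis is made. The proofs combine a priori estimates for a
degenerate elliptic system, degree theory, and an oscillation argument
for a third-order differential equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper gives a mathematical proof that dynamic capillary pressure
causes gravity fingering. Water poured evenly onto dry sand does not
descend evenly. The wetting front breaks into fingers, which are wettest
at their tips and leave preferential flow paths behind them
\cite{HP,DiC}. The classical Richards equation generates an $L^1$
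contraction \cite{Otto} and does not reproduce this behaviour. A much
studied remedy, due to Hassanizadeh and Gray \cite{HG}, lets the
capillary pressure depend on the rate of wetting. The saturation
$u\in(0,1)$ and the water pressure $p$ then satisfy
\begin{align}
& \pa_t u+\pa_z k(u)=\Div\bigl(k(u)\nabla p\bigr),
\qquad (z,y)\in\R\times M, \label{eq:mass}\\
& \tau\pa_t u=p-P(u). \label{eq:relax}
\end{align}
Here $z$ points downwards, the cross-section $M$ is a closed Riemannian
manifold, and $\tau>0$ is a constant. To include hysteresis, one may
replace \eqref{eq:relax} by the irreversible law of \cite{EMS,MRS},
\begin{equation}\label{eq:hyst}
\tau\pa_t u=\bigl(p-P(u)\bigr)^+ .
\end{equation}

After multiplying lengths and times by $\eps$, the system
\eqref{eq:mass}, \eqref{eq:relax} becomes
\[
\pa_t u+\pa_z k(u)=\eps\Div\bigl(k(u)\nabla P(u)\bigr)
+\delta\Div\bigl(k(u)\nabla\pa_t u\bigr),\qquad \delta=\tau\eps^2 .
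\]
Karlsen, Kunzinger and Mitrovic \cite{KKM}, following \cite{GKMV}, study
the limit $\eps\to0$ at this scaling, for rough non-degenerate fluxes
and stochastic forcing, after linearising the right-hand side. We keep
the nonlinear terms and address the question that motivates the model:
does it explain fingering? The mechanism turns out to lie in the
dependence of the mobility on $u$, which the linearisation removes. No
forcing is needed.

Regarding the constitutive functions, we assume:
\begin{itemize}
\item[($C_k$)] $k\in C^\infty(0,1)$, the functions $k,k',k''$ are
positive, and $k'$ is bounded.
\item[($C_P$)] $P\in C^\infty(0,1)$ maps $(0,1)$ onto $\R$, and
$P'\ge\rho$ for a constant $\rho>0$.
\item[($C_0$)] $1/k\le Ce^{C\abs{P}}$ on $(0,1)$, for some $C>0$.
\end{itemize}
The first two conditions are essentially those of \cite{MRS}, and they
are in force throughout. The third is used only in Theorem
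\ref{thm:fingers}. All three hold for a \emph{Brooks--Corey soil}, by
which we mean that $k(u)=u^n$ with $n>1$, and that $P$ satisfies ($C_P$)
and equals $-u^{-\gamma}$ near $u=0$, with $\gamma>0$.

Fix an initial saturation $u_0$ and a wetter state $u_1$, with
$0<u_0<u_1<1$, and set
\[
c=\frac{k(u_1)-k(u_0)}{u_1-u_0},\qquad \mu=c\tau,\qquad
g(u)=k(u_0)+c(u-u_0)-k(u),\qquad \Gamma=\frac gk .
\]
The function $g$ is concave, with simple zeros at $u_0$ and $u_1$. In
the variable $\xi=ct-z$, travelling waves of \eqref{eq:mass},
\eqref{eq:relax} solve
\begin{equation}\label{eq:TW}
\Div\bigl(k(u)\nabla p\bigr)=\pa_\xi g(u),\qquad
\mu\,\pa_\xi u=p-P(u).
\end{equation}

\begin{definition}[fronts]\label{def:front}
A front of period $L$ is a smooth solution of \eqref{eq:TW} on
$\R\times(\R/L\Z)$ such that, uniformly in $y$, the pair $(u,p)$ tends
to $(u_0,P(u_0))$ as $\xi\to-\infty$ and to $(u_1,P(u_1))$ as
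$\xi\to+\infty$, while $\nabla u,\nabla p\to0$. It is planar if it does
not depend on $y$.
\end{definition}

Up to translation there is exactly one planar front $(U,\Pi)$, see Lemma
\ref{lem:planar}. Either it is \emph{monotone}, $U'>0$, or it
\emph{overshoots}, $\max U>u_1$. Its response to long transverse waves is
governed by
\begin{equation}\label{eq:beta}
\beta=\int_\R k(U)\,\Pi'\,d\xi .
\end{equation}
With a constant mobility in place of $k(U)$, this would be a positive
multiple of $P(u_1)-P(u_0)$. Our first result shows that the true
coefficient is negative in the regime of the experiments.

\begin{theorem}[the sign of $\beta$]\label{thm:sign}
(i) A monotone front has $\beta>0$. On the other hand, $\beta<0$ if,
for some $v\in(u_0,u_1)$,
\begin{equation}\label{eq:criterion}
2c\tau\Bigl(1-\frac{k(v)}{k(u_1)}\Bigr)^2\int_{u_0}^v\Gamma(u)\,du
>\bigl(P(u_1)-P(u_0)\bigr)^2 .
\end{equation}
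In particular, $\beta<0$ for all large $\tau$.

(ii) Consider a Brooks--Corey soil and fix $u_1$. If $n>2+2\gamma$, then
for every $\tau>0$ we have $\beta<0$ for all sufficiently small $u_0$.
If $n\le2+2\gamma$ and $\tau$ is small, then the front is monotone for
every $u_0\in(0,u_1)$.
\end{theorem}

The permeability laws of Burdine ($n=3+2\gamma$) and of Mualem
($n=\frac52+2\gamma$) both satisfy $n>2+2\gamma$. Note also that
\eqref{eq:criterion} does not involve $k$ or $P$ above $u_1$, so it is
insensitive to the way full saturation is modelled.

\begin{theorem}[nonlinear instability]\label{thm:unstable}
Suppose $\beta<0$. There is $\kappa_c>0$, and for each
$\kappa\in(0,\kappa_c)$ there are a nonzero function
$s_\kappa\in H^\infty(\R)$ and a number
\[
\lambda=-\frac{\beta\kappa^2}{u_1-u_0}+O(\kappa^4)>0,
\]
with the following property. If $-\Delta_M\varphi=\kappa^2\varphi$ and
$m>2+\frac12\dim M$ is an integer, then \eqref{eq:mass},
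\eqref{eq:relax} has a solution on a time interval $(-\infty,t_0]$ that
satisfies, in the variables $(\xi,y)$,
\[
\norm{u(t)-U-e^{\lambda t}s_\kappa\varphi}_{H^m(\R\times M)}
=o(e^{\lambda t})\qquad\text{as $t\to-\infty$}.
\]
\end{theorem}

Thus, in every sufficiently wide column, perturbations of arbitrarily
small size $\eta$ grow into one fixed non-planar state within a time
$\lambda^{-1}\abs{\log\eta}+O(1)$.

We turn to the existence of fingers, which is the main concern of the
paper. A front of period $L$ that is even in $y$ solves the problem in
the channel $0<y<\ell$ with impermeable walls whenever $2\ell/L\in\N$.

\begin{theorem}[fingers in every wide channel]\label{thm:fingers}
Suppose ($C_0$) holds.

(i) There is $L_0>0$ such that every front of period $L<L_0$ is planar.

(ii) If $\beta<0$, there are $a>0$ and $L_1<L_2$ such that for every
$L\in[L_1,L_2]$ there exists an even front of period $L$ with
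$\sup_\xi\operatorname{osc}_y u\ge a$. Moreover, for some $\ell_0$,
every channel of width $\ell\ge\ell_0$ carries at least $\ell/\ell_0$
such fronts, no two of which are vertical translates of each other.
\end{theorem}

Behind these fingers the saturation becomes uniform again. Hysteresis
changes this, and overshoot is then the only hypothesis we need.

\begin{theorem}[permanent fingers]\label{thm:hyst}
Suppose the planar front overshoots, as it does whenever $\beta<0$. Then
\eqref{eq:mass}, \eqref{eq:hyst} has travelling wave solutions
$(u,p)(ct-z,y)$ on $\R^2$, even and periodic in $y$, with $u$ Lipschitz
and $p\in C^1\cap H^2_{\rm loc}$, such that $(u,p)\to(u_0,P(u_0))$
uniformly as $\xi\to-\infty$, and
\[
u(\xi,y)=u_\infty(y)\quad\text{for all $\xi\ge1$},
\qquad\text{where $u_\infty$ is not constant.}
\]
The oscillation of $u_\infty$ can be taken arbitrarily small.
\end{theorem}

This has a consequence for the singular limit. The functions
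$u^\eps=u\bigl((ct-z)/\eps,y/\eps\bigr)$ solve the hysteretic model at
the scaling $\delta=\tau\eps^2$. At $t=0$ they converge to the constant
$u_0$, locally uniformly in $\{z>0\}$. At time $t$ they equal
$u_\infty(y/\eps)$ in $\{0<z<ct-\eps\}$, so no subsequence converges
strongly there. The front therefore creates oscillations where the data
had none. (The flux in \eqref{eq:mass} is degenerate in the sense of
\cite{KKM}, and the pressure in the wake is of order $1/\eps$.)

Let us compare with earlier work. Planar fronts and their overshoot are
analysed in \cite{CDH,DMP,EMS}. Egorov, Dautov, Nieber and Sheshukov
\cite{EDNS,NDES} found the transverse instability by numerical
computation and formal low-frequency expansions, and the use of a
coefficient like \eqref{eq:beta} goes back to them; see \cite{BB} for
the analogous expansion for thin films. Simulations \cite{NDES,CS,RS}
support the thesis that dynamic capillarity initiates fingers and that
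hysteresis sustains them. On the rigorous side, Schweizer \cite{Sch}
proved that hysteresis destroys the $L^1$ contraction, for suitably
chosen initial and boundary data. Mitra, R\"atz and Schweizer \cite{MRS}
solved the travelling wave problem for \eqref{eq:mass}, \eqref{eq:hyst}
on a half-strip with prescribed data at its end, and computed
finger-shaped solutions. Their existence theorem does not assert that
planar data give a non-planar wave. Local transverse bifurcation from
viscous shocks is known under assumptions on the spectrum, see for
example \cite{Mon}. To our knowledge, Theorems \ref{thm:fingers} and
\ref{thm:hyst} are the first proofs that non-planar waves invade a
uniform medium in either model.

The main difficulty in Theorem \ref{thm:fingers} is that a local
bifurcation argument gives no control over which periods occur. We use a
global degree argument instead, and this requires bounds for all fronts,
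although \eqref{eq:TW} degenerates in dry regions and has no maximum
principle. The key observation is that a very low pressure must be
generated in the wet region, where it forces fast drainage. The set of
wet points with $p<-l$ is therefore thin, and its measure decays like
$e^{-l^2/C}$. This decay beats the degeneracy of $k$ in a De Giorgi
iteration. In Theorem \ref{thm:hyst} the delicate point is to exclude a
uniform wake. We do so by showing that the pressure and the flux of a
neutral mode have the same sign at every zero of its saturation
component.

Section \ref{sec:prelim} collects some tools and treats planar fronts,
including Theorem \ref{thm:sign}. The linearised problem is studied in
Section \ref{sec:linear}, and Theorem \ref{thm:unstable} is proved in
Section \ref{sec:unstable}. Section \ref{sec:apriori} contains the a
priori estimates, from which Theorem \ref{thm:fingers} follows in
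Section \ref{sec:degree}. Theorem \ref{thm:hyst} is proved in Section
\ref{sec:hyst}.

\section{Preliminary material}\label{sec:prelim}

We write $\av{\cdot}$ for the mean over $y$. A subscript $\nu$ on a
Lebesgue or Sobolev space means that the norm is applied to
$\cosh(\nu\xi)q$ instead of $q$.

\subsection{Functional analysis}
The first lemma is Palmer's theorem \cite{Pal,BG}, conjugated with a
weight.

\begin{lemma}[Fredholm index]\label{lem:palmer}
Let $A(\xi)$ be a bounded, piecewise continuous square matrix with
limits $A_\pm$ at $\pm\infty$. Suppose $A_\pm$ has no eigenvalue with
real part $\nu_\pm$, and has $n_\pm$ eigenvalues with larger real part.
Take a smooth positive weight comparable to $e^{-\nu_\pm\xi}$ at
$\pm\infty$, and $1<r<\infty$. Then $\frac{d}{d\xi}-A$ is Fredholm from
weighted $W^{1,r}$ to weighted $L^r$, with index $n_--n_+$.
\end{lemma}

The next lemma is the parametrix construction of Fitzpatrick and
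Pejsachowicz \cite{FP}.

\begin{lemma}[parametrix]\label{lem:param}
Let $T_x:X\to Y$ be Fredholm operators of index zero between Hilbert
spaces, depending continuously on $x$ in a compact rectangle. There is a
continuous family of isomorphisms $S_x:Y\to X$ such that $S_xT_x-I$ is
compact.
\end{lemma}

\begin{proof}
Choose a finite-dimensional $V$ with $T_xX+V=Y$ for all $x$. The spaces
$T_x^{-1}V$ form a vector bundle of rank $\dim V$, which is trivial. Let
$Q_x$ be the orthogonal projection onto $T_x^{-1}V$, and let
$I_x:T_x^{-1}V\to V$ be a trivialisation. Take for $S_x$ the inverse of
$T_x(I-Q_x)+I_xQ_x$.
\end{proof}

We also recall Stampacchia's lemma \cite[Lemma II.B.1]{KS}. If
$\phi\ge0$ is nonincreasing, then
\begin{equation}\label{eq:stamp}
\phi(l+h)\le Ah^{-4}\phi(l)^2\quad(l\ge l_1,\ h>0)
\qquad\Longrightarrow\qquad
\phi\bigl(l_1+4(A\phi(l_1))^{1/4}\bigr)=0 .
\end{equation}

\subsection{Planar fronts}
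Planar fronts are the orbits from $(u_0,P(u_0))$ to $(u_1,P(u_1))$ of
\begin{equation}\label{eq:ODE}
\mu U'=\Pi-P(U),\qquad \Pi'=\Gamma(U).
\end{equation}
The eigenvalues at these equilibria solve
$\mu\zeta^2+P'(u_i)\zeta=\Gamma'(u_i)$. Hence the first is a saddle,
whose positive eigenvalue we call $\zeta_0$, and the second is a sink.
The following phase plane facts are in essence known \cite{CDH,DMP}.

\begin{lemma}[planar front]\label{lem:planar}
The planar front exists, is unique up to translation, and satisfies
$U>u_0$. If it is not monotone, then $U>u_1$ and $\Pi'<0$ at the first
zero of $U'$. It is monotone if
\begin{equation}\label{eq:mono}
4\mu\,(\Gamma/P')'>-P'\quad\text{on $[u_0,u_1]$},
\end{equation}
and in particular for small $\tau$.
\end{lemma}

\begin{proof}
We have $\mu U''+P'(U)U'=\Gamma(U)$. On the unstable branch of the
saddle that starts in $U<u_0$, the derivative $U'$ stays negative. On
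the other branch the energy $\frac\mu2U'^2-\int_{u_0}^U\Gamma$ has
derivative $-P'U'^2$, so it is negative. Therefore $U>u_0$ and $U'$ is
bounded. Then $\Pi$ is bounded where $U\le u_1$, and it decreases where
$U>u_1$. The orbit thus stays in a compact subset of $(0,1)\times\R$,
and it tends to the sink by LaSalle's principle. At a first zero of $U'$
we have $\Gamma(U)=\mu U''\le0$, and equality would give an equilibrium.

Assume \eqref{eq:mono}. The function $U'-2\Gamma(U)/P'(U)$ is negative
near $-\infty$, since $\zeta_0<\Gamma'(u_0)/P'(u_0)$. At a zero with
$U<u_1$, its derivative would be
$-\mu^{-1}\Gamma\bigl(1+4\mu(\Gamma/P')'/P'\bigr)<0$. Hence
$0<U'<2\Gamma(U)/P'(U)$, and $U$ never reaches $u_1$.
\end{proof}

The front converges exponentially at both ends. If we normalise it by
its first crossing of $(u_0+u_1)/2$, then by hyperbolicity it depends
continuously on $\tau$, also in norms with a small exponential weight.

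\begin{proof}[Proof of Theorem \ref{thm:sign}]
(i) A monotone front has $\Pi'>0$, so $\beta>0$. In general, $\Pi'$ has
the sign of $u_1-U$, and therefore
\[
\beta=k(u_1)\bigl(P(u_1)-P(u_0)\bigr)
-\int_\R\abs{k(U)-k(u_1)}\abs{\Pi'}\,d\xi .
\]
Let $\xi_v$ be the first point where $U=v$. For $\xi\le\xi_v$ we have
$0<\mu U'\le\Pi-P(u_0)$, so that $(\Pi-P(u_0))\Pi'\ge\mu\Gamma(U)U'$.
Integrating, we obtain
\[
\int_{-\infty}^{\xi_v}\abs{k(U)-k(u_1)}\abs{\Pi'}\,d\xi
\ge\bigl(k(u_1)-k(v)\bigr)\Bigl(2\mu\int_{u_0}^v\Gamma\Bigr)^{1/2}.
\]
Thus \eqref{eq:criterion} implies $\beta<0$.

(ii) As $u_0\to0$ we have $c\to u_1^{n-1}$ and $g\ge cu_0/2$ on
$[2u_0,3u_0]$. With $v=u_1/2$, the left-hand side of
\eqref{eq:criterion} is $\gtrsim\tau u_0^{2-n}$, and the right-hand side
is $\lesssim u_0^{-2\gamma}$. This settles the case $n>2+2\gamma$. On
$[u_0,u_1]$ we have $0\le g\lesssim u$, $\abs{g'}\lesssim1$,
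$uk'\lesssim k$ and $u\abs{P''}\lesssim P'$, uniformly in $u_0$.
Consequently
\[
\abs{(\Gamma/P')'}/P'\lesssim(kP'^2)^{-1}\lesssim u^{2+2\gamma-n}.
\]
If $n\le2+2\gamma$, then \eqref{eq:mono} holds for small $\tau$ and all
$u_0$.
\end{proof}

\section{The linearised problem}\label{sec:linear}

In linear equations, the coefficients $k,P',\Gamma'$ are evaluated at
$U$. In the moving frame, \eqref{eq:mass}, \eqref{eq:relax} read
$u_t+g(u)_\xi=\Div(k(u)\nabla p)$ and $\tau u_t+\mu u_\xi=p-P(u)$. Since
$g'-k'\Pi'=k\Gamma'$, the linearisation at $(U,\Pi)$ is
\begin{equation}\label{eq:lin}
s_t=\Div(k\nabla q)-(k\Gamma's)_\xi,\qquad
\tau s_t+\mu s_\xi+P's=q .
\end{equation}
Solutions $e^{\lambda t}\varphi(y)(s,q)(\xi)$ with
$-\Delta_M\varphi=\kappa^2\varphi$ correspond to solutions of
\begin{equation}\label{eq:sys}
\mu s'=q-(P'+\tau\lambda)s,\qquad q'=\Gamma's+J/k,\qquad
J'=\lambda s+\kappa^2kq .
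\end{equation}
Let $R_\lambda=(\mu\pa_\xi+P'+\tau\lambda)^{-1}$. For small $\nu\ge0$,
it maps $L^2_\nu$ to $H^1_\nu$ and is analytic in
$\Real\lambda>-\rho/(2\tau)$. Eliminating $s$ and $J$ leads to
\[
T(\lambda,\kappa)q=(kq'-k\Gamma'R_\lambda q)'-\kappa^2kq
-\lambda R_\lambda q,\qquad T_\kappa:=T(0,\kappa).
\]

\begin{lemma}[Fredholm properties]\label{lem:fred}
The operator $T(\lambda,\kappa):H^2_\nu(\R)\to L^2_\nu(\R)$ is Fredholm
of index zero for all $\kappa\ge0$ in the following two cases:
\[
\text{(a) $\nu=0$ and $\Real\lambda>0$;}\qquad
\text{(b) $0<\nu\le\nu_0$ and $\lambda=0$.}
\]
For bounded $\lambda$ and $\kappa\ge\kappa_1$, it is invertible and
\begin{equation}\label{eq:high}
\norm{q}_{H^2_\nu}+\kappa\norm{q}_{H^1_\nu}+\kappa^2\norm{q}_{L^2_\nu}
\le C\norm{T(\lambda,\kappa)q}_{L^2_\nu}.
\end{equation}
The constants $\nu_0>0$, $\kappa_1$ and $C$ are locally uniform in
$\tau$, and the kernel in (b) does not depend on $\nu$.
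\end{lemma}

\begin{proof}
The first two equations of \eqref{eq:sys} define a surjection
$(H^1_\nu)^3\to(L^2_\nu)^2$, whose kernel is parametrised by
$q\in H^2_\nu$. So it suffices to apply Lemma \ref{lem:palmer} to
\eqref{eq:sys}. At either end state, the characteristic polynomial is
\[
\chi(\zeta)=k(\zeta^2-\kappa^2)(\mu\zeta+P'+\tau\lambda)
-k\Gamma'\zeta-\lambda .
\]
If $\Real\lambda>0$, or if $\lambda=0$ and $\kappa>0$, then
$\Real\chi<0$ on the imaginary axis. For real $\lambda$ the roots have
positive product and negative sum. Hence exactly one root lies in the
right half-plane, and by continuity this persists for complex $\lambda$.
This proves (a).

Let $\lambda=0$. At $u_0$ there is one positive root $\zeta(\kappa)$ for
every $\kappa\ge0$, and the other roots have real part $\le0$. Since
$\chi$ decreases with $\kappa$ for $\zeta>0$,
\begin{equation}\label{eq:zeta}
\text{$\zeta(\kappa)$ is strictly increasing, and $\zeta(0)=\zeta_0$.}
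\end{equation}
At $u_1$ exactly two roots have negative real part, for every
$\kappa\ge0$. As $\kappa\to\infty$ they behave like $-\kappa$ and
$-P'/\mu$, so they stay away from the imaginary axis. This gives (b),
with $n_-=n_+=1$, and the statement on kernels. Finally,
\eqref{eq:high} follows on multiplying by $\bar q\cosh^2(\nu\xi)$,
integrating, and then reading $q''$ from the equation.
\end{proof}

For real $\lambda\ge0$ and $\kappa>0$, the solutions of \eqref{eq:sys}
that decay at $-\infty$ form a line. The corresponding eigenvector shows
that one of them has $s,q,J>0$ near $-\infty$. To follow these signs we
use the Wronskian $W=qU'-s\Pi'$, which by \eqref{eq:ODE} and
\eqref{eq:sys} satisfies
\begin{equation}\label{eq:W}
W'+\frac{P'}{\mu}W=\frac{U'}{k}J+\frac\lambda c\,\Pi's .
\end{equation}

\begin{lemma}[no real modes without overshoot]\label{lem:monotone}
If the front is monotone, then \eqref{eq:sys} has no nontrivial solution
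decaying at both ends, for any $\kappa>0$ and $\lambda\ge0$.
\end{lemma}

\begin{proof}
Take the solution just described, and suppose $s,q,J>0$ on
$(-\infty,b)$. By \eqref{eq:sys} and \eqref{eq:W}, the functions $s,J,W$
are positive at $b$. So is $q=(W+s\Pi')/U'$. Hence $s,q,J>0$ on $\R$,
and $J$ is increasing.
\end{proof}

We now look at long waves, with $0<\nu\le\nu_0$. If $T_0q=0$, then
$J=0$, so $(s,q)$ solves the variational equation of \eqref{eq:ODE} and
is a multiple of $(U',\Pi')$. Since the index is zero, the range of
$T_0$ is $\{f:\int f=0\}$. Fix a positive Gaussian $w$ with $\int w=1$.
Because $\int\Pi'\ne0$, the map
\begin{equation}\label{eq:border}
\bigl\{q\in H^2_\nu:\textstyle\int q=0\bigr\}\times\R\to L^2_\nu,
\qquad(q,\sigma)\mapsto T(\lambda,\kappa)q+\sigma w,
\end{equation}
is an isomorphism for small $(\lambda,\kappa)$. There are therefore a
unique $\tilde q$ with $\int\tilde q=0$ and a unique number
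$\Theta(\lambda,\kappa)$ such that
\begin{equation}\label{eq:LS}
T(\lambda,\kappa)(\Pi'+\tilde q)+\Theta w=0 .
\end{equation}
Both are analytic in $(\lambda,\kappa^2)$ and vanish at the origin. We
integrate \eqref{eq:LS} and use $R_0\Pi'=U'$, to find
\begin{equation}\label{eq:Theta}
\Theta(\lambda,\kappa)=(u_1-u_0)\lambda+\beta\kappa^2
+O(\abs{\lambda}^2+\kappa^4).
\end{equation}

The next lemma turns the sign of $\beta$ into topological information.
For an invertible operator of the form identity plus compact, $\deg$
denotes its Leray--Schauder degree, which is $\pm1$.

\begin{lemma}[change of orientation]\label{lem:orient}
Suppose $\beta<0$, and let $\nu>0$ be small. There are isomorphisms
$S_\kappa:L^2_\nu\to H^2_\nu$, continuous in $\kappa\ge0$, such that
$S_\kappa T_\kappa-I$ is compact, and is zero for $\kappa\ge\kappa_1$.
The operator $T_\kappa$ is invertible for all but finitely many
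$\kappa$, and
\[
e(\kappa):=\deg(S_\kappa T_\kappa)=-1\qquad\text{for small $\kappa>0$}.
\]
\end{lemma}

\begin{proof}
Let the relaxation parameter vary over $[\tau_0,\tau]$, where $\tau_0$
is so small that the corresponding front is monotone. Apply Lemma
\ref{lem:param} on $[0,\kappa_1]\times[\tau_0,\tau]$. Replace $S_\kappa$
by $(S_{\kappa_1}T_{\kappa_1})^{-1}S_\kappa$, and put
$S_\kappa=T_\kappa^{-1}$ for $\kappa\ge\kappa_1$.

Let $\vartheta(q)=\int q/\int\Pi'$ and
$\tilde T_\kappa q=T_\kappa(q-\vartheta(q)\Pi')+\vartheta(q)w$. By
\eqref{eq:border}, $\tilde T_\kappa$ is invertible on a thin rectangle
$[0,\kappa']\times[\tau_0,\tau]$, so $\deg(S_\kappa\tilde T_\kappa)$ is
constant there. By \eqref{eq:LS},
\[
\tilde T_\kappa^{-1}T_\kappa q
=q-\vartheta(q)\bigl(\tilde q+(1+\Theta(0,\kappa))\Pi'\bigr).
\]
This rank-one perturbation of the identity has determinant
$-\Theta(0,\kappa)$. On the thin rectangle, $T_\kappa$ is thus
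invertible exactly when $\Theta\ne0$, and then
$e=e_0\operatorname{sign}\Theta$ with a constant $e_0$.

At $\tau_0$, Lemma \ref{lem:monotone} shows that $T_\kappa$ is
invertible for all $\kappa>0$, so $e\equiv1$. Also $\beta>0$ there, and
\eqref{eq:Theta} gives $e_0=1$. At $\tau$, \eqref{eq:Theta} now gives
$e=-1$ for small $\kappa>0$. The exceptional set is finite by the
analytic Fredholm theorem.
\end{proof}

\section{Nonlinear instability}\label{sec:unstable}

This section contains the proof of Theorem \ref{thm:unstable}. We use
approximate solutions of high order, in the manner of Grenier
\cite{Gre}. Allowing polynomial factors in $t$ spares us any knowledge
of the rest of the spectrum.

\step{Step 1 (the evolution equation).}
The pressure is determined by
$p-\tau\Div(k(u)\nabla p)=P(u)+\tau\pa_\xi k(u)$. For $v=u-U$ small in
$H^m(\R\times M)$, the operator $1-\tau\Div k(u)\nabla$ is an isomorphism
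$H^{m+1}\to H^{m-1}$, depending smoothly on $v$. The system is therefore
equivalent to
\[
v_t=-cv_\xi+F(v),
\]
where $F$ is smooth from a neighbourhood of $0$ in $H^m$ to $H^m$, and
$F(0)=0$. Its linearisation is
\[
\cA s=-cs_\xi+\frac{\cQ s-P's}{\tau},\qquad
\cQ s=(1-\tau\Div k\nabla)^{-1}
\bigl(P's+\tau\pa_\xi((c-k\Gamma')s)\bigr).
\]
For every $i\ge0$, the operator $\cQ$ maps $H^i$ to $H^{i+1}$, and $\cA$
generates a group on $H^i$. Choose $\omega$ with
$\norm{e^{t\cA}}_{H^m\to H^m}\le e^{\omega t}$ for $t\ge0$.

\step{Step 2 (the resolvent).}
Let $\bT(\zeta):H^2(\R\times M)\to L^2(\R\times M)$ act as
$T(\zeta,\kappa)$ on each eigenspace of $-\Delta_M$. By \eqref{eq:lin},
the equation $(\zeta-\cA)s=f$ is equivalent to
\[
s=R_\zeta(q+\tau f),\qquad
\bT(\zeta)q=-f+\tau\zeta R_\zeta f+\tau\pa_\xi(k\Gamma'R_\zeta f),
\]
and then $q=\cQ s$. By Lemma \ref{lem:fred}, $\bT(\zeta)$ is an analytic
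Fredholm family of index zero in $\Real\zeta>0$. It is injective for
large real $\zeta$, since $\cA$ is a generator. Hence
$(\zeta-\cA)^{-1}$ is meromorphic on $L^2$ in $\Real\zeta>0$. Since
$\cQ$ gains a derivative, the first identity also shows that
\begin{equation}\label{eq:reg}
s\in L^2,\quad(\zeta-\cA)s\in H^m
\qquad\Longrightarrow\qquad s,\ s_\xi\in H^m .
\end{equation}

By \eqref{eq:Theta} and the implicit function theorem, $\Theta=0$ has a
root $\lambda>0$ with the stated expansion when $\kappa>0$ is small.
With $s_\kappa=R_\lambda(\Pi'+\tilde q)$, the function $s_\kappa\varphi$
is an eigenfunction of $\cA$, and $s_\kappa\in H^\infty$ by
\eqref{eq:sys}.

\step{Step 3 (the solution).}
For $b>0$, $f\in H^m$ and an integer $l\ge0$, the equation
$(\pa_t-\cA)v=t^le^{bt}f$ is solved by
\[
v(t)=l!\operatorname*{Res}_{\zeta=b}
\frac{e^{\zeta t}(\zeta-\cA)^{-1}f}{(\zeta-b)^{l+1}} .
\]
This is $e^{bt}$ times a polynomial in $t$. Its coefficients and their
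$\xi$-derivatives lie in $H^m$, by \eqref{eq:reg} and descending
induction on the degree.

Fix $N\ge2$ with $N\lambda>\omega$, and put $G(v)=F(v)-F'(0)v$.
Expanding $G$ by Taylor's formula and solving order by order, we obtain
polynomials $v_2,\dots,v_N$ such that
\[
v^N=e^{\lambda t}s_\kappa\varphi+\sum_{j=2}^Ne^{j\lambda t}v_j(t)
\]
has a residual $r=\cA v^N+G(v^N)-\pa_tv^N$ of size
$O(e^{(N+1/2)\lambda t})$ in $H^m$ as $t\to-\infty$. If $t_0$ is
sufficiently negative, the map
\[
h\mapsto\int_{-\infty}^te^{(t-t')\cA}
\bigl(G(v^N+h)-G(v^N)+r\bigr)(t')\,dt'
\]
is a contraction on the unit ball of the norm
$\sup_{t\le t_0}e^{-N\lambda t}\norm{h(t)}_{H^m}$, because its Lipschitz
constant is $O(e^{\lambda t_0})$. For its fixed point $h$, the function
$u=U+v^N+h$ is the required solution. \qed

\section{A priori estimates for fronts}\label{sec:apriori}

The following theorem is the analytical core of the paper. It applies to
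fronts of any amplitude.

\begin{theorem}[uniform bounds]\label{thm:apriori}
Suppose ($C_0$) holds, and let $\bar L\ge2$. For all fronts of period
$L\le\bar L$, the saturation stays in a fixed compact subset of $(0,1)$,
and $u,p$ are uniformly bounded in every $C^i$. There are $C,\nu_1>0$
such that, after a translation in $\xi$,
\begin{equation}\label{eq:decay}
\sum_{i\le2}\Bigl(\abs{\nabla^i(u-U)}+\abs{\nabla^i(p-\Pi)}\Bigr)
\le Ce^{-\nu_1\abs{\xi}} .
\end{equation}
\end{theorem}

\begin{proof}
Replacing $L$ by a multiple, we may assume $1\le L\le\bar L$. All
constants below are independent of the front and of $L$.

\step{Step 1 (a Lyapunov function).}
Put $j=k(u)p_\xi-g(u)$. Then $j_\xi+(k(u)p_y)_y=0$. Hence $\av{j}=0$,
and for any smooth $\phi$,
\[
\av{\phi j}'=\av{k(u)\nabla p\cdot\nabla\phi-g(u)\phi_\xi}.
\]
We take $\phi=E(u)$ with $E'=1/k$, which is the multiplier used by
Mikeli\'c \cite{Mik}, and then $\phi=p$. Inserting $p=P(u)+\mu u_\xi$,
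we obtain
\begin{align*}
\Bigl\langle E(u)j-\frac\mu2\abs{\nabla u}^2
+\int_{u_0}^u\Gamma\Bigr\rangle'&=\av{P'(u)\abs{\nabla u}^2},\\
\Bigl\langle pj+\mu g(u)u_\xi+\int_{u_0}^ugP'\Bigr\rangle'
&=\av{k(u)\abs{\nabla p}^2+\mu g'(u)u_\xi^2}.
\end{align*}
Fix $K$ with $K\rho\ge1+\mu\sup\abs{g'}$, and define
$V(u)=\int_{u_0}^u(K\Gamma+gP')$ and
\[
\Lambda=\Bigl\langle(KE(u)+p)j+\mu g(u)u_\xi
-\frac{K\mu}2\abs{\nabla u}^2+V(u)\Bigr\rangle,\qquad
\cD=\av{\abs{\nabla u}^2+k(u)\abs{\nabla p}^2}.
\]
Then $\Lambda'\ge\cD$, and $\Lambda$ increases from $0$ to $V(u_1)$. In
particular $\int\cD\,d\xi\le C$. Since $\av{g(u)}=\av{k(u)p_\xi}$ and
$\operatorname{osc}_yu\le L\cD^{1/2}$,
\begin{equation}\label{eq:gD}
\max_y\abs{g(u)}^2\le C\cD .
\end{equation}
It follows that the set where $u\notin[u_0/2,(1+u_1)/2]$ has measure at
most $C$. The same is true of the set where $\mu\abs{u_\xi}>1$. We can
therefore fix $l_0>2\max_i\abs{P(u_i)}$ such that
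\begin{equation}\label{eq:meas}
\abs{\{\abs{p}>l_0\}}\le C .
\end{equation}
Functions $v$ on the cylinder that vanish outside a set of measure at
most $C$ satisfy the Sobolev inequality
$\norm{v}_{L^4}\le C\norm{\nabla v}_{L^2}$.

\step{Step 2 (low pressures come from the wet region).}
Let $u_*\in(u_0,u_1)$ be the maximum point of $g$. Write $g=g_1+g_2$,
where $g_1(u)=g(\min(u,u_*))$ is nondecreasing and $g_2$ vanishes for
$u\le u_*$. For $l\ge l_0$, set
\[
v_l=(-l-p)^+,\qquad A_l=\{p<-l,\ u>u_*\}.
\]
The function $v_l$ has compact support. Testing \eqref{eq:TW} with it
gives
\[
\int k(u)\abs{\nabla v_l}^2
=\int v_l\,g_1'(u)u_\xi-\int g_2(u)\,\pa_\xi v_l .
\]
Since $u_\xi$ has the sign of $p-P(u)$, we have
$v_lu_\xi\le(-l-P(u))^+u_\xi$. The first integral on the right is thus
at most $L\int_{u_0}^{u_1}(-l-P)^+g_1'\,du=0$. The second is an integral
over $A_l$, where $k(u)\ge k(u_*)$. By the Cauchy--Schwarz inequality,
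\begin{equation}\label{eq:cacc}
\int k(u)\abs{\nabla v_l}^2\le C\abs{A_l}.
\end{equation}

\step{Step 3 (Gaussian decay and the lower bound).}
On $A_l$ we have $\mu u_\xi\le-l-P(u_*)\le-l/2$. For fixed $y$, each
component of the section of $A_l$ therefore has length at most $2\mu/l$.
As $u$ decreases along it, we have $u>u_*$ at its left endpoint, and so
$v_l=0$ there. The one-dimensional Poincar\'e inequality and
\eqref{eq:cacc} yield
\begin{equation}\label{eq:thin}
h^2\abs{A_{l+h}}\le\int_{A_l}v_l^2
\le\frac C{l^2}\int_{A_l}\abs{\pa_\xi v_l}^2\le\frac C{l^2}\abs{A_l},
\qquad h>0 .
\end{equation}
Let $m=-\inf p$, and suppose $m>2l_0$. For $l\ge m/2$ and $h=C'/m$, with
$C'$ large, \eqref{eq:thin} gives $\abs{A_{l+h}}\le e^{-1}\abs{A_l}$.
Iterating, and using \eqref{eq:meas}, we arrive at
\begin{equation}\label{eq:gauss}
\abs{A_{3m/4}}\le Ce^{-m^2/C}.
\end{equation}

Since $p=P(u)$ at the extrema of $u$ and at infinity, we have
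$\inf p\le P(u)\le\sup p$. Thus ($C_0$) gives $1/k(u)\le Ce^{Cm}$. By
\eqref{eq:cacc} and the Sobolev inequality,
\[
h^4\abs{A_{l+h}}\le\norm{v_l}_{L^4}^4\le Ce^{Cm}\abs{A_l}^2 .
\]
Now \eqref{eq:stamp} and \eqref{eq:gauss} show that $\abs{A_l}=0$ for
$l=\frac34m+Ce^{Cm-m^2/C}$. For this $l$, \eqref{eq:cacc} gives $v_l=0$,
that is, $m\le l$. Consequently $m\le C$.

\step{Step 4 (upper bound and regularity).}
The equation is now uniformly elliptic. Testing with $v=(p-l)^+$ for
$l\ge l_0$ gives $\int\abs{\nabla v}^2\le C\abs{\{p>l\}}$. So $p\le C$,
by \eqref{eq:meas}, the Sobolev inequality and \eqref{eq:stamp}. Hence
$u$ stays in a compact subset of $(0,1)$.

The De Giorgi--Nash theorem bounds $p$ in $C^\alpha$. Because
$P'\ge\rho$, the second equation of \eqref{eq:TW} transfers each
$C^{i,\alpha}$ bound from $p$ to $u$. The Schauder estimates then bound
$p$ in $C^{i+1,\alpha}$, see \cite[Chapters 6 and 8]{GT}. Induction
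gives all the $C^i$ bounds.

\step{Step 5 (decay).}
By \eqref{eq:gD}, $\av{j^2}\le C\cD$. Since $\av j=0$, the Poincar\'e
inequality in $y$ gives $\Lambda=\av{V(u)}+O(\cD)$. If $\cD(\xi)$ is
small, then by \eqref{eq:gD} the function $u(\xi,\cdot)$ is within
$C\cD^{1/2}$ of one of the states $u_i$. As $V'(u_i)=0$, we conclude that
\[
\min\bigl(\Lambda,\,V(u_1)-\Lambda\bigr)\le C\cD\le C\Lambda' .
\]
This is trivially true when $\cD(\xi)$ is not small. Translate the front
so that $\Lambda(0)=V(u_1)/2$. The differential inequality then gives
$\int_{\abs{\xi}>r}\cD\le Ce^{-r/C}$. By interpolation with Step 4, the
first and second derivatives of $u$ and $p$ decay at a uniform
exponential rate. Integration from $\pm\infty$ gives \eqref{eq:decay}.
\end{proof}

\section{Fingers in wide channels}\label{sec:degree}

We now prove Theorem \ref{thm:fingers}.

\subsection{Narrow channels}
Let $L\le1$, and put $s=u_y$, $q=p_y$. Then
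\[
\Div\bigl(k(u)\nabla q+k'(u)s\nabla p\bigr)=\pa_\xi\bigl(g'(u)s\bigr),
\qquad \mu s_\xi+P'(u)s=q .
\]
We test these equations with $q$ and $s$, respectively, and use Theorem
\ref{thm:apriori} and $\av q=0$. In $L^2$ norms,
\[
\norm{\nabla q}\le C\norm s\le C\norm q\le CL\norm{\nabla q}.
\]
For small $L$ this forces $q=s=0$, which proves part (i).

\subsection{A compact fixed point problem}
Suppose $\beta<0$. Choose $\kappa_0>0$ such that $T_\kappa$ is
invertible for $0<\kappa\le2\kappa_0$; this property does not depend on
$\nu$. Apply Theorem \ref{thm:apriori} to periods $L\le2\pi/\kappa_0$,
and fix a small $\nu\in(0,\nu_1)$ for which Lemma \ref{lem:orient}
holds. We write $L=2\pi/\kappa$ and rescale $y$ to $\R/2\pi\Z$, so that
$\nabla=(\pa_\xi,\kappa\pa_y)$. We use the following spaces of functions
that are even in $y$:
\[
X=\Bigl\{q\in H^2_\nu:\int q=0\Bigr\},\qquad
Y=L^2_\nu,\qquad Z=W^{1,4}_{\nu/2}.
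\]
The embedding $X\subset Z$ is compact, and $Z\subset L^\infty$.

Given $q\in Z$, put $p=\Pi+q$. Let $u$ be the unique solution of
$\mu u_\xi=p-P(u)$ with $\inf p\le P(u)\le\sup p$. For two such pairs,
$u-\hat u$ solves a linear equation
$\mu\pa_\xi(u-\hat u)+b\,(u-\hat u)=p-\hat p$ with $b\ge\rho$. Its
gradient solves an equation of the same kind, with right-hand side
$\nabla(p-\hat p)-(P'(u)-P'(\hat u))\nabla\hat u$. Hence
$q\mapsto s:=u-U$ is Lipschitz from bounded subsets of $Z$ to $Z$.
Define $\cF_\kappa:X\times\R\to Y$ by
\[
\cF_\kappa(q,\sigma)=\frac{k(U)}{k(u)}
\Bigl(\Div\bigl(k(u)\nabla p\bigr)-\pa_\xi g(u)\Bigr)+\sigma w .
\]
If $\cF_\kappa(q,\sigma)=0$, we multiply by $k(u)/k(U)$ and integrate,
to find $\sigma=0$. By elliptic regularity, $(u,p)$ is then a front.

Translating a front by $h$ changes $\int\av{p-\Pi}\,d\xi$ by
$h(P(u_1)-P(u_0))$. So the constraint $\int q=0$ selects exactly one
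translate, at a bounded distance from the one in \eqref{eq:decay}. We
draw two conclusions. The zeros of $\cF_\kappa$ are bounded, locally
uniformly in $\kappa\ge\kappa_0$. Every zero other than the origin is a
non-planar front.

Let $\bT_\kappa$ act as $T_{n\kappa}$ on the mode $\cos ny$, and write
\[
\cF_\kappa(q,\sigma)=\bT_\kappa q+\sigma w+\cR_\kappa(q).
\]
To estimate the remainder, note that
\[
\cF_\kappa-\sigma w=k(U)\Bigl(\Delta p+
\frac{k'(u)\nabla u\cdot\nabla p-g'(u)u_\xi}{k(u)}\Bigr).
\]
The second-order part is linear, and the linearisation of the rest at
$(U,\Pi)$ involves only $s$, $s_\xi$ and $q_\xi$. On bounded subsets of
$Z$, Taylor's formula therefore gives the pointwise bound
\[
\abs{\cR_\kappa(q)}\le C\bigl(\abs s^2+\abs{\nabla s}^2
+\abs{\nabla q}^2+\abs r+\abs{r_\xi}\bigr),
\]
where $r=s-R_0q=-R_0\bigl(P(U+s)-P(U)-P'(U)s\bigr)$. The same expansion
shows that $\cR_\kappa(q)\in Y$ depends continuously on $\kappa$ and on
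$q\in Z$, with $\norm{\cR_\kappa(q)}_Y\le C\norm q_Z^2$. In particular,
$\cR_\kappa$ is compact on $X$.

Define $\mathbf S_\kappa:Y\to X\times\R$ as $S_{n\kappa}$ on the mode
$\cos ny$ for $n\ge1$, and as the inverse of \eqref{eq:border} at
$\lambda=\kappa=0$ on the mode $n=0$. By \eqref{eq:high}, this is an
isomorphism. It depends continuously on $\kappa>0$, because on all high
modes it is the inverse of $\bT_\kappa$. By Lemma \ref{lem:orient}, the
maps $\mathbf S_\kappa\cF_\kappa$ form a homotopy of compact
perturbations of the identity.

\subsection{The degree}
By the a priori bound, the Leray--Schauder degree of
$\mathbf S_\kappa\cF_\kappa$ on large balls does not depend on
$\kappa\ge\kappa_0$. For large $\kappa$ the origin is the only zero, by
part (i), and the derivative there is the identity. So the degree is
$1$. If all the operators $T_{n\kappa}$, $n\ge1$, are invertible, then
the origin is an isolated zero with index $\prod_{n\ge1}e(n\kappa)$.

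Let $\kappa_*=\sup\{\kappa:e(\kappa)=-1\}$. By Lemma \ref{lem:orient},
$2\kappa_0\le\kappa_*\le\kappa_1$. As the exceptional set is finite,
there is a compact interval $\cK\subset(\kappa_*/2,\kappa_*)$ of
positive length on which
\[
e(\kappa)=-1,\qquad e(n\kappa)=1\quad\text{for all $n\ge2$}.
\]
For $\kappa\in\cK$ the origin has index $-1$. Hence there is another
zero, that is, a non-planar even front of period $2\pi/\kappa$.

The origin is isolated uniformly for $\kappa\in\cK$, so the other zeros
form a compact set. On this set, $\sup_\xi\operatorname{osc}_yu$ is
continuous and positive, and so has a positive minimum $a$. We take
$[L_1,L_2]=\{2\pi/\kappa:\kappa\in\cK\}$.

Finally, there are at least $2\ell(L_1^{-1}-L_2^{-1})-1$ integers $n$
with $2\ell/n\in[L_1,L_2]$, and each gives a front in the channel of
width $\ell$. By part (i), a non-planar front has minimal period at
least $L_0$, so it can arise from at most $L_2/L_0$ values of $n$. This
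completes the proof of Theorem \ref{thm:fingers}. \qed

\section{Hysteresis and permanent fingers}\label{sec:hyst}

In this section we prove Theorem \ref{thm:hyst}. The travelling wave
equations are now
\begin{equation}\label{eq:TWH}
\Div\bigl(k(u)\nabla p\bigr)=\pa_\xi g(u),\qquad
\mu u_\xi=\bigl(p-P(u)\bigr)^+ .
\end{equation}
Translate the overshooting front so that the first zero of $U'$ is at
$\xi=0$, and let $\bar u=U(0)>u_1$. For $\xi\ge0$, we redefine
\[
U=\bar u,\qquad \Pi=P(\bar u)+\Gamma(\bar u)\xi .
\]
Since $\Gamma(\bar u)<0$, this is a planar solution of \eqref{eq:TWH},
cf.~\cite{EMS}.

\subsection{Neutral modes}
For $\kappa\ge0$, let $(s_\kappa,q_\kappa,J_\kappa)$ now denote the
solution of \eqref{eq:sys} on $(-\infty,0]$ with $\lambda=0$ and
$s_\kappa\sim e^{\zeta(\kappa)\xi}$ at $-\infty$. It is analytic in
$\kappa^2$, because $\zeta(\kappa)$ is simple and is the root of largest
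real part, and the coefficients converge exponentially. In the wake the
saturation is frozen and the pressure perturbation is harmonic. We
therefore continue the solution by $s_\kappa=s_\kappa(0)$ and
$q_\kappa=q_\kappa(0)e^{-\kappa\xi}$. The mismatch at $\xi=0$ is
\[
D(\kappa)=q_\kappa'(0-)+\kappa q_\kappa(0).
\]

\begin{lemma}[existence of a neutral mode]\label{lem:D}
We have $D(\kappa)<0$ for small $\kappa>0$, and $D(\kappa)>0$ for large
$\kappa$.
\end{lemma}

\begin{proof}
At $\kappa=0$ the solution is a positive multiple of $(U',\Pi',0)$. Thus
$q_0(0)<0$ and $q_0'(0-)=0$, so that
$D(\kappa)=\kappa q_0(0)+O(\kappa^2)$.

Let $K=\sup k\abs{\Gamma'}/\rho$. Since $\zeta(\kappa)/\kappa\to1$ as
$\kappa\to\infty$, and $J/q\to\kappa^2k(u_0)/\zeta(\kappa)$ at
$-\infty$, we have $J>Kq>0$ and $q'>0$ near $-\infty$ for large
$\kappa$. As long as these inequalities hold, $0<s\le q/\rho$, and
therefore $(J-Kq)/k\le q'\le(J+Kq)/k$. At a first point where $J=Kq$, we
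would have
\[
(J-Kq)'\ge(\kappa^2k-2K^2/k)\,q>0,
\]
which is impossible. Hence $q,q'>0$ up to $\xi=0$.
\end{proof}

The next lemma is the reason why the fingers are permanent.

\begin{lemma}[every neutral mode marks the wake]\label{lem:wake}
If $\kappa>0$ and $D(\kappa)=0$, then $s_\kappa(0)\ne0$.
\end{lemma}

\begin{proof}
We drop the index $\kappa$. We shall show that
\begin{equation}\label{eq:qJ}
qJ>0\quad\text{at every zero of $s$ in $(-\infty,0]$.}
\end{equation}
This suffices, since $s(0)=0$ gives
$D(\kappa)=J(0)/k(\bar u)+\kappa q(0)$.

For $u\ge u_0$ we have $(k^2\Gamma')'=-(k(u_0)+c(u-u_0))k''<0$. Since
$\Gamma'(u_0)>0>\Gamma'(u_1)$, there is $\xi_1<0$ such that
$\Gamma'(U)>0$ on $(-\infty,\xi_1)$ and $\Gamma'(U)<0$ on $(\xi_1,0]$.
On $(-\infty,\xi_1]$ the system \eqref{eq:sys} is cooperative. So
$s,q,J>0$ there, and $W>0$ by \eqref{eq:W}.

Let $a\in[\xi_1,0)$ be a point where $s\ge0$, $J>0$ and $W>0$. Then
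$s>0$ immediately to the right of $a$, because $W=\mu s'U'$ at a zero of
$s$. Suppose $s$ has a first zero $b\in(a,0]$. Then
$W(b)=\mu s'(b)U'(b)\le0$. By \eqref{eq:W}, $J$ must have a first zero
$a'\in(a,b)$. At that point $\kappa^2kq=J'\le0$ and $q'=\Gamma's<0$. On
$[a',b]$ we have
\[
q'\le J/k,\qquad J'=\kappa^2kq,
\]
so $q$ and $J$ are both negative on $(a',b]$. This is \eqref{eq:qJ} at
$b$.

If $b<0$, the solution $-(s,q,J)$ satisfies at $b$ the conditions
imposed at $a$, and the argument can be repeated. Starting from
$a=\xi_1$, we reach all the zeros of $s$ in this way. Indeed, the signs
of $q$ and $J$ alternate at successive zeros, so $s,q,J$ would all
vanish at an accumulation point.
\end{proof}

By Lemma \ref{lem:D} and analyticity, $D$ has finitely many positive
zeros, and there is a largest one at which $D$ changes sign. In this
section we call it $\kappa_*$. The set
$N=\{n\ge1:D(n\kappa_*)=0\}$ is finite, and
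\begin{equation}\label{eq:change}
\prod_{n\in N}D(n\kappa)\quad\text{changes sign at $\kappa=\kappa_*$.}
\end{equation}

\subsection{Linearisation across the free boundary}
We rescale $y$ as before and take $\kappa$ close to $\kappa_*$. Using
\eqref{eq:zeta}, fix $\nu\in(\zeta_0,\zeta(\kappa_*))$, and put
$\eta=\kappa_*/2$. Let $\varpi$ be a smooth positive weight, equal to
$e^{-\nu\xi}$ near $-\infty$ and to $e^{-\eta\xi}$ near $+\infty$. We
now use the weighted spaces $X=W^{1,4}_\varpi$ and $Y=W^{-1,4}_\varpi$
of even functions. Elements of $X$ are continuous, and at the dry end
they decay faster than $\Pi-P(U)$. This is what allows us to linearise
the positive part.

For small $q\in X$ and $p=\Pi+q$, we define $u$ by the truncated law
\begin{equation}\label{eq:cut}
\mu u_\xi=\mathbf 1_{\xi<1}\bigl(p-P(u)\bigr)^+ .
\end{equation}
More precisely, on $\xi\le-1$ we take the solution of
$\mu u_\xi=p-P(u)$ with $\abs{u-U}\le C\norm q_Xe^{\nu\xi}$. It
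satisfies $p>P(u)$, because $\nu>\zeta_0$. We then continue it by
\eqref{eq:cut}. The corresponding linear operator is $R^\flat q=s$,
where $\mu s_\xi=\mathbf 1_{\xi<0}(q-P's)$ and $s$ decays at $-\infty$.
Put
\[
\bT^\flat_\kappa q=\Div(k\nabla q)-\pa_\xi(k\Gamma'R^\flat q).
\]

\begin{lemma}[the remainder]\label{lem:strict}
We have $\norm{u-U-R^\flat q}_{L^\infty}\le C\norm q_X^2$ and
\[
\Div\bigl(k(u)\nabla p\bigr)-\pa_\xi g(u)
=\bT^\flat_\kappa q+\cR_\kappa(q),
\]
where $\cR_\kappa:X\to Y$ is continuous in $\kappa$, vanishes at $0$,
and has Lipschitz constant $O(\delta)$ on the ball of small radius
$\delta$.
\end{lemma}

\begin{proof}
Let $q,\hat q$ lie in that ball. For $\xi\le1$ we have
$p-P(u)=\Pi-P(U)+O(\delta e^{\nu\xi})$, and $\Pi-P(U)$ has a simple zero
at $\xi=0$. Hence $s=u-\hat u$ solves
\[
\mu s_\xi=\theta\,(q-\hat q-bs),\qquad
0\le\theta\le1,\qquad b=P'(U)+O(\delta),
\]
where $\theta=\mathbf 1_{\xi<0}$ for $\abs\xi>C\delta$. The difference
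$r=s-R^\flat(q-\hat q)$ then satisfies
\[
\abs{\mu r_\xi+\mathbf 1_{\xi<0}P'r}
\le C\delta\abs s\mathbf 1_{\xi<0}
+C\bigl(\abs{q-\hat q}+\abs s\bigr)\mathbf 1_{\abs\xi\le C\delta}.
\]
Integrating in $\xi$, we find that $\norm s\le C\norm{q-\hat q}_X$ and
$\norm r\le C\delta\norm{q-\hat q}_X$ in the norm of
$L^\infty\cap L^4_\varpi$. The lemma follows on writing the nonlinear
expression as $\Div(k(u)\nabla q)+\pa_\xi\bigl(k(u)\Pi'-g(u)\bigr)$ and
expanding $k$ and $g$ about $U$.
\end{proof}

Let $\delta_0$ be the Dirac mass at $\xi=0$. By the construction of
$q_\kappa$,
\begin{equation}\label{eq:jump}
\bT^\flat_\kappa(q_{n\kappa}\cos ny)
=-k(\bar u)D(n\kappa)\,\delta_0\cos ny,\qquad n\ge1 .
\end{equation}

\begin{lemma}[kernel and range]\label{lem:flat}
The operator $\bT^\flat_{\kappa_*}:X\to Y$ is Fredholm of index zero.
Its kernel is spanned by $q_{n\kappa_*}\cos ny$, $n\in N$, and the
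distributions $\delta_0\cos ny$, $n\in N$, span a complement of its
range.
\end{lemma}

\begin{proof}
After dividing by $k(U)$ and conjugating with the weight, the operator
is the isomorphism $\Delta-1:W^{1,4}\to W^{-1,4}$ plus a bounded
operator $L^4\to W^{-1,4}$. Both preserve Fourier modes. On the modes
$n>n_0$ we have $\norm q_{L^4}\le Cn_0^{-1}\norm{q_y}_{L^4}$, so the
operator is invertible there if $n_0$ is large.

On each remaining mode we apply Lemma \ref{lem:palmer} to
\eqref{eq:sys}, with the first equation replaced by $s'=0$ for $\xi>0$.
(A right-hand side $f_0+f_1'$ is handled by using $J-f_1$ as the third
unknown.) Here $\nu_-=\nu$ and $\nu_+=\eta$, and the eigenvalues at
$+\infty$ are $0$ and $\pm n\kappa_*$. For $n=0$ we get $n_-=n_+=0$, so
the operator is injective with index zero. For $n\ge1$ we get
$n_-=n_+=1$, so the index is again zero. In this case, any function in
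the weighted space whose image is supported at $\xi=0$ is a multiple of
$q_{n\kappa_*}$. The remaining claims now follow from \eqref{eq:jump}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyst}}
Let $X'$ be a closed complement of the kernel. For small
$a=(a_n)_{n\in N}$ we look for $\tilde q\in X'$ and $b=(b_n)_{n\in N}$
such that
\[
q=\sum_{n\in N}a_nq_{n\kappa}\cos ny+\tilde q,\qquad
\bT^\flat_\kappa q+\cR_\kappa(q)=\sum_{n\in N}b_n\delta_0\cos ny .
\]
By Lemmas \ref{lem:strict} and \ref{lem:flat}, \eqref{eq:jump}, and the
contraction principle, there is a solution depending continuously on
$(a,\kappa)$, with
\[
\norm{\tilde q}_X=O(\abs a^2),\qquad
b_n(a,\kappa)=-k(\bar u)D(n\kappa)a_n+O(\abs a^2).
\]
Fix $\kappa_-<\kappa_*<\kappa_+$ close to $\kappa_*$. By
\eqref{eq:change}, the maps $b(\cdot,\kappa_-)$ and $b(\cdot,\kappa_+)$
have opposite Brouwer degrees on every small ball. Hence, for every
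small $r>0$, there are $a$ with $\abs a=r$ and
$\kappa\in(\kappa_-,\kappa_+)$ such that $b(a,\kappa)=0$. The resulting
pair $(u,p)$ solves \eqref{eq:cut} and the first equation of
\eqref{eq:TWH}.

Let us remove the truncation. For small $r$ we have $p<P(u)$ on
$\frac12\le\xi\le1$. So $u=u_\infty(y)$ for $\xi\ge\frac12$, and in this
region $\Div(k(u_\infty)\nabla p)=0$, with $p=O(e^{\eta\xi})$. We expand
$p$ in the periodic eigenfunctions of
\[
-\kappa^2\bigl(k(u_\infty)\phi'\bigr)'=\sigma^2k(u_\infty)\phi .
\]
Since $u_\infty$ is close to $\bar u$, all positive $\sigma$ exceed
$\eta$. Therefore $p=p_0+p_1\xi+O(e^{-\eta\xi})$. The mean flux
$\av{k(u)p_\xi-g(u)}$ is constant and vanishes at $-\infty$, so
\[
p_1=\av{g(u_\infty)}/\av{k(u_\infty)}<0 .
\]
By the maximum principle,
$p\le\max_yp(\tfrac12,y)<\min_yP(u_\infty)$ for $\xi\ge\frac12$. Thus
$(u,p)$ solves \eqref{eq:TWH}.

The pressure is H\"older continuous, and the second equation of
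\eqref{eq:TWH} passes this on to $u$. Elliptic regularity gives
$p\in C^{1,\alpha}$. Then $u$ is Lipschitz, and $p\in H^2_{\rm loc}$.
Finally, by Lemma \ref{lem:strict},
\[
u_\infty(y)=\bar u+\sum_{n\in N}a_ns_{n\kappa}(0)\cos ny+O(r^2).
\]
By Lemma \ref{lem:wake}, the numbers $s_{n\kappa}(0)$, $n\in N$, stay
away from zero for $\kappa$ near $\kappa_*$. The oscillation of
$u_\infty$ is therefore comparable to $r$. \qed

\begin{remark}
We have not addressed the stability of the fingers. The permanent
fingers of Theorem \ref{thm:hyst} have small amplitude, and their
continuation to the isolated fingers computed in \cite{MRS} remains
open. So does the case of a hysteresis loop of finite width, in which
drainage sets in at a finite pressure.
\end{remark}

\end{document}
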